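\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Lw}{\mathbb{L}_{\omega_1,\omega}}
\newcommand{\Li}{\mathbb{L}_{\infty,\omega}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Proof}{\noindent{\sc Proof}\hspace{0.2in}}
\newcommand{\Done}[1]{\hfill$\square_{\text{#1}}$\par\medskip}

\title{Scott Sentences and Cardinal Exponentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove in ZFC that the cardinals characterized by Scott sentences are closed under exponentiation. In particular they are closed under $\kappa\mapsto 2^\kappa$, which answers a question of Souldatos. The sentences we start from need not be complete: if arbitrary sentences of $\Lw$ characterize $\kappa$ and $\mu$, and $\mu^\kappa>\mu$, then a Scott sentence computed from them characterizes $\mu^\kappa$ homogeneously. The proof replaces each sentence by a \emph{canonical tree} of finite diagrams and hides that tree inside a generic structure. The same method turns any sentence characterizing $\kappa$ into a Scott sentence characterizing $\kappa$ or $\kappa^+$. We apply the results to the absoluteness of model existence under GCH.
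\end{abstract}

\section*{Introduction}

A sentence of $\Lw$ \emph{characterizes} an infinite cardinal $\kappa$ if it has a model of cardinality $\kappa$ and none of cardinality $\kappa^+$. It is \emph{complete}, or a \emph{Scott sentence}, if it is satisfiable and all its models are $\Li$-equivalent. Starting from sentences that may be far from complete, we carry out two constructions:
\begin{itemize}
    \item From sentences characterizing $\kappa$ and $\mu$, with $\mu^\kappa>\mu$, we build a \emph{Scott sentence} that characterizes $\mu^\kappa$.
    \item From a sentence characterizing $\kappa$ we build a \emph{Scott sentence} that characterizes $\kappa$ or $\kappa^+$.
\end{itemize}

For arbitrary sentences, closure of the characterizable cardinals under successors and powers is an exercise. Completeness makes it a real problem, because a Scott sentence allows only countably many types of finite tuples, and the usual codings produce continuum many. Malitz~\cite{Mal}, under GCH, and Baumgartner~\cite{Bau}, in ZFC, showed that the Hanf number for Scott sentences is still $\beth_{\omega_1}$. Knight~\cite{Kn} characterized $\aleph_1$ by a Scott sentence, and Hjorth~\cite{Hj} did so for every $\aleph_\alpha$ with $\alpha<\omega_1$.

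Baumgartner's passage from $\kappa$ to $2^\kappa$ needs more than completeness. A Scott sentence characterizing $\kappa$ does so \emph{homogeneously} if it has a unary predicate $V$ such that every permutation of $V$ in the countable model extends to an automorphism, and $V$ has cardinality $\kappa$ in some model. The main question of Souldatos~\cite{So13} is whether one can do without this hypothesis:
\begin{quote}
    If $\kappa$ is characterized by a Scott sentence, is $2^\kappa$ characterized by a Scott sentence?
\end{quote}
He proved that if $\aleph_\beta$ is so characterized, then so is $2^{\aleph_{\beta+\gamma}}$ for $0<\gamma<\omega_1$, and he left the case $\gamma=0$ open. In~\cite{So14} he established closure under successors, countable unions and countable products. To our knowledge these are the best previous results, and all of them start from complete sentences. We answer the question positively, for all powers $\mu^\kappa$.

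Our plan has a parallel in the work of Shelah and Villaveces~\cite{ShVi} on abstract elementary classes. They eliminate the auxiliary vocabulary of a presentation in three moves. They organize the small models into a canonical tree. They write a sentence saying that copies of the nodes cover every small set and can be extended. Finally they use a partition theorem, together with a cofinal directed family of small pieces, to recover the original class. We make similar moves with \emph{finite} pieces, in order to eliminate an incomplete sentence. None of their theorems is used, and our partition argument is the ramification method of Erd\H{o}s and Rado~\cite{ErRa}.

The main obstacle is that the nodes of the canonical tree of an incomplete sentence $\psi$ cannot be amalgamated. We therefore let \emph{every point} $h$ of a structure carry its own labelling of the other points by nodes, and we ask this labelling to be correct only on finite sets whose closure omits $h$. In an amalgam, any set that meets both new parts can be made to generate everything, so no conflict arises. In a large model, on the other hand, some point lies outside the closure of a given large set, and its labelling yields a large model of $\psi$. This device may cost one cardinal successor, and exponentiation absorbs the cost.

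Several ingredients are not new. Fra\"{\i}ss\'e-type constructions with finite closures are used to characterize cardinals by Hjorth~\cite{Hj} and by Baldwin, Koerwien and Laskowski~\cite{BKL}. Amalgams in which new sets generate everything appear in~\cite{BKL}. Obtaining a homogeneous predicate as the range of an unconstrained projection is taken from~\cite{Hj,BFKL}.

Here are the results.

\begin{theorem*}[Theorem~\ref{main} and Corollary~\ref{closure}]
    \textbf{(Powers are characterized by Scott sentences.)}
    Suppose that sentences $\psi_0,\psi_1\in\Lw$ characterize $\kappa$ and $\mu$, and that $\mu^\kappa>\mu$. Then a Scott sentence $\sigma_{\psi_0,\psi_1}$ characterizes $\mu^\kappa$ homogeneously. Consequently, if $\kappa$ and $\mu$ are characterized by Scott sentences, then so are $2^\kappa$ and $\mu^\kappa$.
\end{theorem*}

\begin{theorem*}[Theorem~\ref{completion} and Corollary~\ref{succ}]
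    \textbf{(Completeness costs at most one successor.)}
    If $\psi\in\Lw$ characterizes $\kappa$, then a Scott sentence $\sigma_\psi$ characterizes $\kappa$ or $\kappa^+$. In either case $\kappa^+$ is characterized by a Scott sentence.
\end{theorem*}

The sentences $\sigma_{\psi_0,\psi_1}$ and $\sigma_\psi$ do not depend on the ambient model of set theory. The last section draws a consequence of this and records what remains open.

\section{Canonical trees and sentences}

All vocabularies are countable, and every sentence we start from is assumed to have an infinite model. We use freely the downward L\"owenheim--Skolem theorem for $\Lw$, and Karp's theorem that structures related by a back-and-forth system are $\Li$-equivalent.

\subsection{The canonical tree of a sentence}

Fix $\psi\in\Lw(\tau)$. By a standard reduction, there are a countable vocabulary $\tau^*\supseteq\tau$ and a sentence
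\[ \psi^*=\bigwedge_{m<\omega}\forall\bar y_m\bigvee_{k<\omega}\theta_{m,k}(\bar y_m), \]
with each $\theta_{m,k}$ finitary and quantifier free, such that the models of $\psi$ are the $\tau$-reducts of the models of $\psi^*$. To obtain it, put $\psi$ in negation normal form, and add a predicate for each subformula and a Skolem function for each existential subformula. Then assert the predicate for $\psi$, and say that each predicate implies the corresponding combination of the predicates for the immediate subformulas (or the literal itself).

\begin{notation}
    Let $\langle\iota_j\mid j<\omega\rangle$ list all the formulas $\bigvee_k\theta_{m,k}(\bar t)$, where $m<\omega$ and $\bar t$ is a tuple of $\tau^*$-terms in the variables $x_0,x_1,\dots$. A finitary quantifier-free formula $\chi(x_0,\dots,x_{n-1})$ is \emph{$n$-decisive} if, for every $j<n$ such that the variables of $\iota_j$ are among $x_0,\dots,x_{n-1}$, it logically implies some disjunct of $\iota_j$.
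\end{notation}

A \emph{$\psi$-labelling} of a set $Y$ is a function $\ell$ that assigns to each injective tuple $\bar a$ from $Y$, of finite length $n\geq1$, a finitary quantifier-free $\tau^*$-formula $\ell(\bar a)$ in $x_0,\dots,x_{n-1}$. It is \emph{admissible} if:
\begin{itemize}
    \item the label of every tuple of length $n$ is $n$-decisive;
    \item with the elements of $Y$ as constants, the sentences $\ell(\bar a)[\bar a]$ and the inequalities $a\neq b$ (for distinct $a,b\in Y$) have a common model.
\end{itemize}

The \textbf{canonical tree} of $\psi$ is $\cS_\psi=\bigcup_{n<\omega}\cS_n$, ordered by restriction, where $\cS_n$ is the set of admissible labellings of $\{0,\dots,n-1\}$. It is countable. By first order compactness, a labelling is admissible if and only if all its finite restrictions are, that is, if and only if they are copies of nodes of $\cS_\psi$.

\begin{claim}\label{tree}
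    An infinite set $Y$ has an admissible $\psi$-labelling if and only if $\psi$ has a model of cardinality $|Y|$.
\end{claim}

\Proof Suppose $Y$ is the universe of a model of $\psi$, and expand that model to a model of $\psi^*$. Given $\bar a$ of length $n$, choose a disjunct true of $\bar a$ from each of the finitely many relevant $\iota_j$. Label $\bar a$ by the conjunction of these disjuncts. This labelling is admissible.

Conversely, let $\ell$ be admissible. Take a common model as in the definition, and let $N$ be its substructure generated by $Y$. Then $\|N\|=|Y|$. Any tuple of $N$ of the length of $\bar y_m$ has the form $\bar t(\bar a)$ with $\bar a$ an injective tuple from $Y$. Let $\iota_j$ be $\bigvee_k\theta_{m,k}(\bar t)$, and extend $\bar a$ to an injective tuple of length greater than $j$. The label of this longer tuple holds of it in $N$, and it implies a disjunct of $\iota_j$. Hence $N\models\psi^*$.
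\Done{Claim~\ref{tree}}

In particular $\cS_1\neq\emptyset$.

\subsection{Frames and the sentence attached to $\psi_0,\psi_1$}

Fix two sentences $\psi_0,\psi_1$.

\begin{definition}\label{frame}
    A \emph{preframe} $M$ consists of a set $P$ of \emph{points} and three \emph{palettes} $V_0,V_1,V_2$, all pairwise disjoint and possibly empty, with the following data.
    \begin{enumerate}[label=(\alph*)]
        \item Functions $t_e:P\to V_e$ for $e\leq2$. We call $t_e(x)$ a \emph{tag} of $x$.
        \item For distinct points $x,y$, elements $d(x,y)=d(y,x)\in V_0$ and $c(x,y)\in V_1$.
        \item A family of finite subsets of $P$, called \emph{closed}. It contains $\emptyset$, is closed under intersections, and every finite $F\subseteq P$ has a closed superset. The least one is $\cl(F)$.
        \item For each $h\in P$, a function $g_h:P\setminus\{h\}\to\omega$ and, for $e=0,1$, a $\psi_e$-labelling $\ell^e_h$ of $P\setminus\{h\}$.
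    \end{enumerate}
    It is a \emph{frame} if it also satisfies:
    \begin{itemize}
        \item[(T)] there are no distinct points $x,y,z$ with $d(x,y)=d(x,z)=d(y,z)$ and $c(x,y)=c(x,z)$;
        \item[(A)] if $e\in\{0,1\}$, $F\subseteq P$ is finite, $h\in P\setminus\cl(F)$, $g_h$ is constant on $F$ and $t_e$ is injective on $F$, then the restriction of $\ell_h^e$ to $F$ is admissible.
    \end{itemize}
\end{definition}

We regard preframes as structures in a countable relational vocabulary. It has predicates for the four sorts and for the graphs of $t_e$, $d$ and $c$. It also has one predicate for each of the conditions
\[ y\in\cl\{x_1,\dots,x_k\},\qquad g_h(x)=m,\qquad \ell^e_h(x_1,\dots,x_k)=\chi, \]
as $k,m,e,\chi$ vary. Being a frame is expressed by a sentence of $\Lw$, in which (A) uses countable disjunctions over the levels of $\cS_{\psi_0}$ and $\cS_{\psi_1}$.

\begin{notation}
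    We write $A\leq M$ if $A$ is a substructure of $M$ that is closed under $t_0,t_1,t_2,d,c$ and contains $\cl(F)$ for every finite $F\subseteq P^A$. We write $A\leq_0M$ if moreover $A$ and $M$ have the same palettes.
\end{notation}

If $A\leq M$, then the closed sets of $A$ are the closed sets of $M$ contained in $P^A$, and $A$ is a frame if $M$ is. The relation $\leq$ is transitive, and the finite $A\leq M$ form a directed family that covers $M$. There are only countably many finite frames up to isomorphism. For each of them there is a formula $\delta_A(\bar x)\in\Lw$ which says, in any frame $M$, that $\bar x$ enumerates a copy $A'\leq M$ of $A$.

Let $\sigma_{\psi_0,\psi_1}$ be the conjunction of the frame axioms, of the statement that the three palettes are infinite, and of
\[ \bigwedge_{A\leq_0B}\forall\bar x\,\big[\delta_A(\bar x)\rightarrow\exists\bar y\,\delta_B(\bar x,\bar y)\big], \]
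where $A\leq_0B$ ranges over pairs of finite frames up to isomorphism. We call its models \emph{rich frames}. In a rich frame each $t_e$ is onto, since a frame with no points and one element in each palette extends by a point. So a rich frame has cardinality $|P|$.

\begin{claim}\label{complete}
    Any two rich frames are $\Li$-equivalent. In a countable rich frame, every permutation of $V_2$ extends to an automorphism.
\end{claim}

\Proof Let $M,M'$ be rich. Consider the isomorphisms $f:A\to A'$ with $A\leq M$ and $A'\leq M'$ finite. The empty map is one of them. Given such an $f$ and $a\in M$, choose a finite $B\leq M$ containing $A\cup\{a\}$. Let $A_1$ be $A$ together with the palettes of $B$, so that $A_1\leq_0B$. As the palettes of $M'$ are infinite, $f$ extends to $A_1$. As $M'$ is rich, it extends further to an isomorphism from $B$ onto some $B'\leq M'$. By symmetry, we have a back-and-forth system.

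Now let $M=M'$ be countable and let $\pi$ be a permutation of $V_2$. The maps $f$ that agree with $\pi$ on $V_2^A$ still form a back-and-forth system. Indeed, the first extension above can be chosen to follow $\pi$, and the second adds no palette elements. This system yields an automorphism extending $\pi$.
\Done{Claim~\ref{complete}}

The next claim is the reason for the hypothesis $h\notin\cl(F)$ in (A).

\begin{claim}\label{amalg}
    Let $A\leq A'$ and $A\leq_0B$ be finite frames with $A'\cap B=A$. Let $A''$ result from $A'$ by adding a new element $v$ to the palette $V_0$. Then there is a finite frame $D$ with $A''\leq_0D$ and $B\leq D$.
\end{claim}

\Proof Let $D$ have the palettes of $A''$, and let $P^D=P^{A'}\cup P^B$. Call $P^{A'}$ and $P^B$ the two \emph{sides}. A set of points is \emph{mixed} if neither side contains it. On each side we keep the given structure.

The closed sets of $D$ are the closed sets of $A'$, the closed sets of $B$, and $P^D$. A closed set of one side meets the other side in a closed set of $A$. So this family is closed under intersections and induces the given closure on each side. The closure of a mixed set is $P^D$.

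On mixed pairs let $d$ take the value $v$, and define $c$ arbitrarily. A mixed set of three points contains a pair that is mixed and a pair that is not, so $d$ is not constant on it. Hence (T) holds.

For $h\in P^A$ the function $g_h$ is already defined everywhere. Suppose that $h$ lies on just one side. Extend $g_h$ by giving distinct new values to the points that lie only on the other side. Give each of these points, as a tuple of length one, an admissible label under $\ell_h^0$ and under $\ell^1_h$. All remaining labels are arbitrary.

Let $e,F,h$ be as in (A). If $F\cup\{h\}$ lies on one side, then (A) holds there. Otherwise $F\cup\{h\}$ is mixed, while $F$ is not mixed because $h\notin\cl(F)$. So $h$ lies on just one side, and $F$ has a point that lies only on the other side. Since $g_h$ is constant on $F$, that point is the only element of $F$, and its label is admissible.
\Done{Claim~\ref{amalg}}

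\section{Characterizing $\mu^\kappa$ by a canonical sentence}

\begin{theorem}\label{main}
    Suppose that $\psi_0$ characterizes $\kappa$ and $\psi_1$ characterizes $\mu$. Then $\sigma_{\psi_0,\psi_1}$ is a Scott sentence. It has a model in which $|P|=|V_2|=\mu^\kappa$, and it has no model of cardinality greater than $\max(\mu^\kappa,\mu^+)$. In particular, if $\mu^\kappa>\mu$, then it characterizes $\mu^\kappa$ homogeneously.
\end{theorem}

We first construct the large model, and then bound the size of all models.

\begin{claim}\label{exist}
    If $\psi_0$ and $\psi_1$ have models of infinite cardinalities $\kappa$ and $\mu$, then there is a rich frame with $|P|=|V_2|=\mu^\kappa$.
\end{claim}

\Proof We attach finite frames one at a time. Whatever the attached frame does not dictate is filled in by a fixed default rule. The work lies in showing that dictated and default labels never meet in an instance of (A).

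\medskip\noindent\emph{The setting.}
Let $\lambda=\mu^\kappa$. Fix palettes $V_0=\{v_{n,\xi}\mid n<\omega,\ \xi<\kappa\}$, $V_1$ of cardinality $\mu$, and $V_2$ of cardinality $\lambda$. By Claim~\ref{tree}, fix an admissible $\psi_e$-labelling $\ell^e$ of $V_e$ for $e=0,1$.

Points will be functions from $\kappa$ to $V_1$. For distinct $x,y$, let $\Delta(x,y)$ be the least $\xi$ with $x(\xi)\neq y(\xi)$. For each ordinal $i<\lambda\cdot\omega$ reserve an infinite set of such functions, so that these sets are pairwise disjoint.

We define preframes $M_i$, for $i\leq\lambda\cdot\omega$, with the above palettes and with sets of points $P_i$. We start from $P_0=\emptyset$ and take unions at limits. At step $i$ we also choose a finite frame $B_i\leq M_{i+1}$ containing $P_{i+1}\setminus P_i$. The points of $P_{i+1}\setminus P_i$ are \emph{born} at step $i$, and for each of them we put $B(x)=P^{B_i}$. A finite set $F$ of points is
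\begin{itemize}
    \item \emph{full} if $B(x)\subseteq F$ for every $x\in F$;
    \item \emph{local} if $F\subseteq B(x)$ for some $x\in F$.
\end{itemize}
Thus a subset of $P_{i+1}$ with a point born at step $i$ is local exactly when it is contained in $B_i$. We maintain the following conditions.
\begin{enumerate}
    \item $M_j\leq M_i$ for $j<i$.
    \item Every $B(x)$ is full.
    \item Every finite subset of $P_i$ is contained in a full subset of $P_i$, and every full subset of $P_i$ is closed in $M_i$.
\end{enumerate}

The steps $i$ with $\lambda\cdot n\leq i<\lambda\cdot(n+1)$ form \emph{round} $n$. A \emph{task} for round $n$ is a pair $A\leq_0B$ of finite frames such that
\[ A\leq M_{\lambda\cdot n},\qquad P^A\text{ is full},\qquad V_0^A\subseteq\{v_{m,\xi}\mid m<n,\ \xi<\kappa\}. \]
The empty pair is a task, and there are at most $\lambda$ tasks up to isomorphism over $A$. List them, with repetitions, as $(A_i,B_i)$ for $i$ in round $n$. Take the points of $B_i\setminus A_i$ from the set reserved for $i$.

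\medskip\noindent\emph{Step $i$, in round $n$.}
Let $P_{i+1}=P_i\cup P^{B_i}$. Since $P^{A_i}$ is full, so is $P^{B_i}$. This gives (2), and it gives the first half of (3) because a finite union of full sets is full.

Declare closed in $M_{i+1}$ the closed sets of $M_i$, the closed sets of $B_i$, and the full subsets of $P_{i+1}$. For each such set $C$,
\begin{equation}\label{traces}
    C\cap P_i\text{ is closed in }M_i\quad\text{and}\quad C\cap P^{B_i}\text{ is closed in }B_i.
\end{equation}
For sets of the first two kinds this holds because $A_i\leq M_i$ and $A_i\leq B_i$. If $C$ is full, then $C\cap P_i$ is full, and either $P^{B_i}\subseteq C$ or $C$ is of the first kind. By~\eqref{traces}, and since an intersection of full sets is full, the new family is closed under intersections. It also induces the given closures on $M_i$ and on $B_i$.

It remains to define the other data on tuples that involve a point born at step $i$. If all the points involved lie in $B_i$, we copy the data from $B_i$. For each newborn $h$ we then fix a number
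\[ m_h\in\omega\setminus\{g_h(y)\mid y\in B(h)\setminus\{h\}\}. \]
If the points involved form a set that is not local, we use the following \emph{default} values:
\begin{gather*}
    d(x,y)=v_{n,\Delta(x,y)},\qquad c(x,y)=y(\Delta(x,y)),\qquad g_h(x)=m_h,\\
    \ell^e_h(x_1,\dots,x_k)=\ell^e(t_e(x_1),\dots,t_e(x_k)).
\end{gather*}
In the last line the points involved are $h,x_1,\dots,x_k$, and the label is arbitrary if the tags are not distinct. Now $M_i\leq M_{i+1}$ and $B_i\leq M_{i+1}$, which completes the step.

Let $M=M_{\lambda\cdot\omega}$. For every nonempty finite set $F$ of points of $M$,
\begin{equation}\label{dichotomy}
    F\text{ is local}\quad\text{or}\quad\cl(F)\text{ is full}.
\end{equation}
Indeed, let $i$ be the last step at which a point of $F$ is born. If $F$ is not local, then it is contained in neither $M_i$ nor $B_i$, so all its closed supersets in $M_{i+1}$ are full.

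\medskip\noindent\emph{$M$ satisfies} (T).
Suppose that $d$ is constant on the pairs from a three-element set $X$. Let $i$, in round $n$, be the last step at which a point of $X$ is born. If $X$ is contained in the frame $B_i$, then it does not violate (T).

Otherwise some pair from $X$ received a default value at step $i$, so the common value has the form $v_{n,\xi}$. Until the end of round $n$, such a value is given to a pair only by the default rule of round $n$. This is because the frames $B_j$ used so far contain only elements $v_{m,\zeta}$ with $m<n$. Hence all three pairs have default values, and $\Delta$ equals $\xi$ on each of them. For any enumeration $x,y,z$ of $X$ we get
\[ c(x,y)=y(\xi)\neq z(\xi)=c(x,z). \]

\medskip\noindent\emph{$M$ satisfies} (A).
Let $e,F,h$ be as in (A), with $F\neq\emptyset$. If $F\cup\{h\}$ is local, then it lies in a frame $B_i\leq M$ and we are done. Assume that it is not local.

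First, $h\notin B(x)$ for all $x\in F$. Suppose that $h\in B(x)$ with $x\in F$. Then $\cl(F)$ is not full, since it contains $x$ and omits $h$. By~\eqref{dichotomy}, $F\subseteq B(y)$ for some $y\in F$. As $B(y)$ is full and contains $x$, it contains $h$. So $F\cup\{h\}$ is local, a contradiction.

Second, $F\cap B(h)=\emptyset$. Since $F\cup\{h\}$ is not local, there is $x\in F\setminus B(h)$. By the first point, $\{h,x\}$ is not local, so $g_h(x)=m_h$. Thus $g_h$ has the constant value $m_h$ on $F$, and it does not take this value on $B(h)\setminus\{h\}$.

These two facts show that $F'\cup\{h\}$ is not local for any nonempty $F'\subseteq F$. So all the labels that $\ell^e_h$ puts on tuples from $F$ are default labels. As $t_e$ is injective on $F$, the restriction of $\ell_h^e$ to $F$ is a copy of a restriction of $\ell^e$. Hence it is admissible.

\medskip\noindent\emph{$M$ is rich.}
Let $A\leq M$ be finite, and let $A\leq_0B$ with $B$ a finite frame. By (3) there is a finite $A'$ with $A\leq A'\leq M$ and $P^{A'}$ full. We may assume that $B\cap M=A$. Choose $v\in V_0\setminus A'$, and let $A''\leq M$ and $D$ be given by Claim~\ref{amalg}. For large $n$, the pair $(A'',D)$ is a task for round $n$. So $D$ is isomorphic over $A''$ to some $B_i\leq M$. The image of $B$ is the required copy of $B$ over $A$.

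Finally, $|P|\leq\lambda=|V_2|$ and $t_2$ is onto, so $|P|=\lambda$.
\Done{Claim~\ref{exist}}

We turn to the upper bound. In a large model, a single point recovers a model of $\psi_e$.

\begin{claim}\label{recover}
    Let $e\in\{0,1\}$ and suppose that $\psi_e$ characterizes $\nu$. In a rich frame with $|P|>\nu^+$ we have $|V_e|\leq\nu$.
\end{claim}

\Proof Suppose that $|V_e|>\nu$. Since $t_e$ is onto, it is injective on some $Y\subseteq P$ of cardinality $\nu^+$. The union of the sets $\cl(F)$, for finite $F\subseteq Y$, has cardinality $\nu^+$. Choose a point $h$ outside it, and choose $Y'\subseteq Y$ of cardinality $\nu^+$ on which $g_h$ is constant. By (A), $\ell^e_h$ is admissible on every finite subset of $Y'$, hence on $Y'$. By Claim~\ref{tree}, $\psi_e$ has a model of cardinality $\nu^+$, a contradiction.
\Done{Claim~\ref{recover}}

\begin{claim}\label{ramify}
    Let $\kappa,\mu$ be infinite. In a frame with $|V_0|\leq\kappa$ and $|V_1|\leq\mu$ we have $|P|\leq\mu^\kappa$.
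\end{claim}

\Proof Well-order $P$, and write $k(x,y)=(d(x,y),c(x,y))$. Fix $x\in P$. By recursion, let $r_\alpha$ be the first point $y\notin\{r_\beta\mid\beta<\alpha\}$ such that $k(r_\beta,y)=k(r_\beta,x)$ for all $\beta<\alpha$. The point $x$ qualifies until it is chosen. We stop at the ordinal $\alpha(x)$ with $r_{\alpha(x)}=x$.

If $\beta<\gamma<\alpha(x)$, then $k(r_\beta,r_\gamma)=k(r_\beta,x)$. By (T), applied to $r_\beta,r_\gamma,x$, we get $d(r_\gamma,x)\neq d(r_\beta,x)$. So the values $d(r_\beta,x)$ are pairwise distinct, and $\alpha(x)<\kappa^+$.

The sequence $\langle k(r_\beta,x)\mid\beta<\alpha(x)\rangle$ determines each $r_\beta$, for $\beta\leq\alpha(x)$, by recursion. So it determines $x$. There are at most $\kappa^+\cdot(\kappa\cdot\mu)^\kappa=\mu^\kappa$ such sequences.
\Done{Claim~\ref{ramify}}

We can now prove Theorem~\ref{main}. By Claims~\ref{complete} and~\ref{exist}, $\sigma_{\psi_0,\psi_1}$ is a Scott sentence and has a model with $|P|=|V_2|=\mu^\kappa$. Suppose that some model has cardinality greater than $\max(\mu^\kappa,\mu^+)$. Then $|P|>\mu^+$, and also $|P|>\mu^\kappa\geq\kappa^+$. Claim~\ref{recover} gives $|V_0|\leq\kappa$ and $|V_1|\leq\mu$. Claim~\ref{ramify} then gives $|P|\leq\mu^\kappa$, a contradiction. If $\mu^\kappa>\mu$, the bound is $\mu^\kappa$, and the predicate $V_2$ witnesses homogeneity by Claim~\ref{complete}.
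\Done{Theorem~\ref{main}}

\begin{corollary}\label{closure}
    If a sentence of $\Lw$ characterizes $\kappa$, then a Scott sentence characterizes $2^\kappa$ homogeneously. The class of cardinals characterized by Scott sentences is closed under exponentiation.
\end{corollary}

\Proof For the first statement take $\psi_0=\psi_1$ and use $\kappa^\kappa=2^\kappa>\kappa$. For the second, let $\kappa$ and $\mu$ be in the class. If $\mu^\kappa=\mu$ there is nothing to prove. Otherwise Theorem~\ref{main} applies.
\Done{Corollary~\ref{closure}}

\section{Arbitrary sentences and Scott sentences}

The functions $d$ and $c$ served only to make $P$ large relative to the palettes. Without them, the canonical tree can bound $P$ directly.

\begin{theorem}\label{completion}
    To each $\psi\in\Lw$ with an infinite model one can assign a Scott sentence $\sigma_\psi$ such that, for every infinite $\kappa$:
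    \begin{enumerate}[label=(\Alph*)]
        \item if $\psi$ has a model of cardinality $\kappa$, then so does $\sigma_\psi$;
        \item if $\sigma_\psi$ has a model of cardinality $\kappa^{++}$, then $\psi$ has a model of cardinality $\kappa^+$.
    \end{enumerate}
    So if $\psi$ characterizes $\kappa$, then $\sigma_\psi$ characterizes $\kappa$ or $\kappa^+$.
\end{theorem}

\Proof In Definition~\ref{frame}, delete $V_0,V_1,t_0,t_1,d,c$ and axiom (T). Keep a single $\psi$-labelling $\ell_h$ for each point $h$. Replace axiom (A) by:
\begin{itemize}
    \item[(A$'$)] if $F\subseteq P$ is finite, $h\in P\setminus\cl(F)$ and $g_h$ is constant on $F$, then the restriction of $\ell_h$ to $F$ is admissible.
\end{itemize}
Let $\sigma_\psi$ say that the structure is a rich frame in this sense. The proofs of Claims~\ref{complete} and~\ref{amalg} apply once the deleted symbols and the element $v$ are omitted. Note that the proof of Claim~\ref{amalg} made no use of the injectivity of tags.

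For clause (A) of the theorem, run the construction of Claim~\ref{exist} with $\lambda=\kappa$. Take the points from a set of cardinality $\kappa$ that carries an admissible labelling $\ell$, and drop the condition on $V_0^A$ from the definition of a task. The default values are now
\[ g_h(x)=m_h,\qquad\ell_h(x_1,\dots,x_k)=\ell(x_1,\dots,x_k). \]
The closed sets, property~\eqref{dichotomy} and the proof of richness are unchanged. Let $F,h$ be as in (A$'$). As before, either $F\cup\{h\}$ lies in some $B_i$, or all labels of tuples from $F$ are default labels. In the second case $\ell_h$ agrees with $\ell$ on $F$. So (A$'$) holds, and we have a rich frame of cardinality $\kappa$. In particular $\sigma_\psi$ is satisfiable, and hence it is a Scott sentence.

For clause (B), take a rich frame of cardinality $\kappa^{++}$, so that $|P|=\kappa^{++}$. Apply the proof of Claim~\ref{recover} to an arbitrary set $Y$ of $\kappa^+$ points, with (A$'$) in place of axiom (A).
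\Done{Theorem~\ref{completion}}

Hjorth's construction~\cite{Hj} shows that if $\kappa$ is characterized by a Scott sentence, then so is $\kappa^+$. See~\cite{So14} for the statement in this generality. We can now remove completeness from the hypothesis.

\begin{corollary}\label{succ}
    If a sentence of $\Lw$ characterizes $\kappa$, then a Scott sentence characterizes $\kappa^+$.
\end{corollary}

\Proof If $\sigma_\psi$ characterizes $\kappa^+$, we are done. Otherwise it characterizes $\kappa$, and the result just quoted applies to it.
\Done{Corollary~\ref{succ}}

\section{Around the spectrum of a Scott sentence}

The canonical trees, the finite frames and our Scott sentences are defined arithmetically from codes for the given sentences. So they are the same in all transitive models of ZFC that contain those codes. This allows us to transfer independence phenomena from arbitrary sentences to complete ones.

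Friedman, Hyttinen and Koerwien~\cite{FHK} and Milovich and Souldatos~\cite{MiSo} showed, relative to large cardinals, that having a model of cardinality $\aleph_\alpha$ ($1<\alpha<\omega_1$) is not absolute between models of GCH. They use incomplete sentences for this. The first paper also gives a complete sentence for which existence of a model in $\aleph_3$ is not absolute. Coding Kurepa trees, as in~\cite{FHK}, we obtain the following.

\begin{corollary}\label{gch}
    Suppose that $\theta$ is inaccessible in $L$, and let $G$ be generic over $L$ for the L\'evy collapse $\mathrm{Col}(\omega_1,{<}\theta)$. Both $L$ and $L[G]$ satisfy GCH. For every $n\geq3$ there is a Scott sentence that characterizes $\aleph_n$ in $L$ and $\aleph_{n-1}$ in $L[G]$.
\end{corollary}

\Proof Let $\rho_0$ describe structures that consist of:
\begin{itemize}
    \item an infinite set $N$, all of whose elements are named by constants;
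    \item a linear order $I$ with no last element, together with an injection of $I_{<a}$ into $N$ for each $a\in I$;
    \item a family $\mathcal B$ of subsets of $I$, given by an extensional membership relation, together with an injection of $\{X\cap I_{<a}\mid X\in\mathcal B\}$ into $N$ for each $a\in I$.
\end{itemize}
There is always a model of cardinality $\aleph_1$, and $|I|\leq\aleph_1$ in every model. Under GCH we have $|\mathcal B|\leq\aleph_2$, and equality forces $I$ to be uncountable and $\mathcal B$ to be a Kurepa family. Conversely, a Kurepa family gives a model of cardinality $\aleph_2$. So, under GCH, $\rho_0$ characterizes $\aleph_2$ if there is a Kurepa tree, and $\aleph_1$ otherwise.

There is a Kurepa tree in $L$, by Solovay, and there is none in $L[G]$, by Silver. See~\cite[Chapter 27]{Jech} for both results. Put $\rho_{j+1}=\sigma_{\rho_j,\rho_j}$. By Theorem~\ref{main} and GCH, for $j\geq1$ the sentence $\rho_j$ is a Scott sentence that characterizes $\aleph_{j+2}$ in $L$ and $\aleph_{j+1}$ in $L[G]$.
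\Done{Corollary~\ref{gch}}

Two questions are not settled here. Theorem~\ref{completion} does not decide between $\kappa$ and $\kappa^+$, so we do not know whether every cardinal characterized by a sentence of $\Lw$ is characterized by a Scott sentence. Also, Corollary~\ref{succ} rests on a division into cases, as Hjorth's theorem does. L\"ucke and Souldatos~\cite{LuSo} showed that the case that holds in Hjorth's argument depends on the model of set theory. Theorem~\ref{main} gives one sentence that works in every model for the power set operation, and we do not know whether the same can be done for the successor operation.

\end{document}
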